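\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{{\rm e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Complex oscillatory integrals and stationary sets]{Complex oscillatory integrals: \\ stationary sets and the sharp dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that an oscillatory integral $I_\phi(f)$ whose phase $f$ is a complex polynomial of degree $d$ in $n$ variables is at most $C_{d,n,\phi}H^{-2}$, where $H$ measures the size of the derivatives of $f$. We prove the stronger estimate
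$$
|I_\phi(f)| \ \le \ C_{n,\phi}\, d^n \, \sup_{a\in\C}\, \bigl|\{z\in\supp\phi : |f(z)-a|\le 1\}\bigr|
$$
and show that the factor $d^n$ is optimal. We also show that the best constant in Wright's own inequality has order $d$. Both estimates extend to holomorphic phases. In particular, the complex van der Corput lemma holds for every holomorphic phase, with a constant independent of the phase.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The lemma of van der Corput turns a lower bound for one derivative of a real phase into an upper bound for an oscillatory integral, with a constant that does not depend on the phase; see \cite{St}. In \cite{W}, Wright studied uniform bounds of this kind over the complex field. Put $\e(w)=e^{2\pi i({\rm Re}\,w+{\rm Im}\,w)}$ and, for $\phi\in C^\infty_c(\C^n)$ and $f$ holomorphic,
$$
I_\phi(f) \ = \ \int_{\C^n}\e(f(z))\,\phi(z)\,dz .
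$$
His estimates are expressed through the functional
$$
H_{f,\phi} \ = \ \inf_{z\in\supp\phi}H_f(z), \qquad H_f(z) \ = \ \sup_{|\alpha|\ge1}\,|\partial^\alpha f(z)/\alpha!|^{1/|\alpha|},
$$
whose real counterpart is found in \cite{ACK}. The main theorem of \cite{W} is that
\begin{equation}\label{wright}
|I_\phi(f)| \ \le \ C_{d,n,\phi}\,H_{f,\phi}^{-2}
\end{equation}
for polynomials $f$ of degree $d$. Fraser \cite{Fr} extended \eqref{wright} to phases arising from number fields. The dependence on $d$ is not specified in either theorem.

The functional $H$ records the oscillation of $f$ in a single complex direction. Our main result replaces it by the measure of the largest {\it stationary set},
$$
S_{f,\phi} \ = \ \sup_{a\in\C}\ \bigl|\{z\in\supp\phi : |f(z)-a|\le1\}\bigr| .
$$

\begin{theorem}\label{main}
Let $f$ be a polynomial on $\C^n$ of degree at most $d$, $d\ge1$, or a quotient of two such polynomials. Then
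$$
|I_\phi(f)| \ \le \ C_{n,\phi}\ d^n\, S_{f,\phi},
$$
where $C_{n,\phi}$ depends only on $n$ and $\phi$.
\end{theorem}

For polynomials, \cite[Proposition 5.1]{W} gives $S_{f,\phi}\lesssim_{d,\phi}H_{f,\phi}^{-2}$, so Theorem \ref{main} contains \eqref{wright}. It can improve the exponent by a factor of $n$. If $f=\lambda(z_1^k+\cdots+z_n^k)$ with $k>n$, and $\phi(0)\ne0$, then both $|I_\phi(f)|$ and $S_{f,\phi}$ have order $\lambda^{-2n/k}$ as $\lambda\to\infty$, while $H_{f,\phi}^{-2}=\lambda^{-2/k}$.

When $n=1$, a bound of this type, with a constant depending on $d$, is deduced from \eqref{wright} in \cite[Section 6]{W}. For real semialgebraic phases the corresponding statement is the stationary set theorem of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, again with an unspecified dependence on the degree. Applied to ${\rm Re}f+{\rm Im}f$, their theorem involves the preimage of a strip in place of a disc. It therefore cannot give decay faster than $|\lambda|^{-1}$ for $I_\phi(\lambda f)$.

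Theorem \ref{main} has a converse, so that oscillatory integral bounds and sublevel set bounds are equivalent for all exponents below $2$.

\begin{corollary}\label{equivalence}
Let $f$ be as in Theorem \ref{main}, let $\phi\ge0$ and let $0<\gamma<2$.

{\rm (a)} If $|\{z\in\supp\phi:|f(z)-a|\le\epsilon\}|\le A\epsilon^\gamma$ for all $a\in\C$ and $\epsilon>0$, then $|I_\phi(\lambda f)|\le C_{n,\phi}\,d^nA\,|\lambda|^{-\gamma}$ for all $\lambda\in\C\setminus\{0\}$.

{\rm (b)} If $|I_\phi(\lambda f)|\le A|\lambda|^{-\gamma}$ for all $\lambda\in\C\setminus\{0\}$, then $\int_{|f-a|\le\epsilon}\phi\le C_\gamma A\epsilon^\gamma$ for all $a\in\C$ and $\epsilon>0$.
\end{corollary}

For a fixed polynomial $f$ the pigeonhole principle gives $S_{\lambda f,\phi}\gtrsim_{f,\phi}|\lambda|^{-2}$ when $|\lambda|\ge1$. Like \eqref{wright}, therefore, Theorem \ref{main} does not detect decay faster than $|\lambda|^{-2}$.

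Our second result determines the growth of the constant in \eqref{wright} itself.

\begin{theorem}\label{H-linear}
If $f$ is a polynomial on $\C^n$ of degree at most $d$, $d\ge1$, then
$$
|I_\phi(f)| \ \le \ C_n\, d\ |\supp\phi|\ \|D^2\phi\|_\infty\ H_{f,\phi}^{-2}.
$$
\end{theorem}

Neither power of $d$ can be lowered.

\begin{proposition}\label{sharp}
Suppose that $\int\phi\neq0$. There is $c=c(n,\phi)>0$ such that for every $d\ge n+1$ there are nonconstant polynomials $f$ and $g$ of degree at most $d$ with
$$
|I_\phi(f)| \ \ge \ c\,d^n\,S_{f,\phi} \qquad\text{and}\qquad |I_\phi(g)| \ \ge \ c\,d\,H_{g,\phi}^{-2}.
$$
\end{proposition}

We can also dispense with the assumption that $f$ is a polynomial. Let $\B_r$ be the closed ball of radius $r$ about the origin, and let $\B=\B_1$.

\begin{theorem}\label{holomorphic}
Let $f$ be nonconstant and holomorphic on an open ball containing $\B_2$, and let $\phi$ be supported in $\B$. Put
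$$
{\mathcal N}_f \ = \ \log\frac{\sup_{\B_2}|\nabla f|}{\sup_{\B}|\nabla f|} \qquad\text{and}\qquad M \ = \ \sup_{\B_2}|f| .
$$
Then
\begin{align}
|I_\phi(f)| \ &\le \ C_n\,\|\phi\|_{C^2}\,(1+{\mathcal N}_f)\,H_{f,\phi}^{-2}, \label{hol-H}\\
|I_\phi(f)| \ &\le \ C_{n,\phi}\,\bigl(\log(2+M)\bigr)^n\,S_{f,\phi}. \label{hol-S}
\end{align}
\end{theorem}

Under the hypothesis of van der Corput's lemma the factor $1+{\mathcal N}_f$ can be removed.

\begin{corollary}\label{vdc}
Let $k\ge1$. If $f$ is holomorphic near $\supp\phi$ and $|\partial_1^kf|\ge\mu>0$ on $\supp\phi$, then
$$
|I_\phi(\lambda f)| \ \le \ C_k\ |\supp\phi|\ \|D^2\phi\|_\infty\ |\mu\lambda|^{-2/k}.
$$
\end{corollary}

This corrects a statement in Sections 1 and 6 of \cite{W}, where such a bound is said to fail for general holomorphic phases. The examples in \cite[Section 2]{W} do rule out the corresponding sublevel set bound. However, their sublevel sets lie along the boundary of the region where the derivative is bounded below, and a smooth cut-off suppresses them. We make no claim for mixed derivatives of non-polynomial phases.

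The proof of Theorem \ref{main} combines Hodge theory with $L^2$ estimates for $\bar\partial$. Fibre integrals of a {\it fixed} holomorphic function have long been studied through periods and Hodge theory; see \cite{AGV,Ba,DLY}. See also \cite{GHS} for the relation between the Fourier decay and the log canonical threshold of a fixed map. Here we need bounds that are uniform in the phase and in its degree. The proofs of Theorem \ref{H-linear} and Corollary \ref{vdc} are elementary and independent of this argument.

\subsection*{Structure of the paper}
Section \ref{illustration} explains the idea behind Theorem \ref{main}. Section \ref{sharpness} contains the proofs of Corollary \ref{equivalence} and Proposition \ref{sharp}. In Sections \ref{prelims}--\ref{proof-main} we reduce Theorem \ref{main} to a structural statement, which is proved in Sections \ref{proof-structure} and \ref{proof-cauchy}. Sections \ref{H-section} and \ref{hol-section} treat the $H$ functional and holomorphic phases.

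\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The constant may depend on $n$ and on any parameters shown as subscripts. The closed ball with centre $z$ and radius $r$ is $\B_r(z)$. Both $dz$ and $|\cdot|$ denote Lebesgue measure. We write $\nabla f=(\partial_1f,\dots,\partial_nf)$ for the complex gradient and $D^j$ for the real derivatives of order $j$. If $\alpha=a\,dx_1\wedge\cdots\wedge dx_p$ is a $(p,0)$-form on a complex manifold of dimension $p$, then $|\alpha|^2$ is the measure $|a|^2dx$, which is independent of the coordinates. The same notation is used for forms with values in a hermitian line bundle.

\section{An illustration}\label{illustration}

This section is motivation only. If $\rho$ is the density of the push-forward $f_*(\phi\,dz)$, then $I_\phi(f)=\int_\C\e(w)\rho(w)\,dw$. For a real polynomial, the argument of \cite{BGZZ} shows that the density has boundedly many intervals of monotonicity. In the plane we need a substitute for monotonicity.

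Suppose that $n=1$ and let $Z$ be the set of critical values of a polynomial $f$. On a disc of radius $r$ which misses $Z$, the inverse of $f$ has univalent branches $z_j$, and
$$
\rho(w) \ = \ \sum_j\phi(z_j(w))\,|z_j'(w)|^2 .
$$
By the estimates of Cauchy and Koebe, each differentiation of $\rho$ near the centre of the disc costs a factor $1/r$. Integration by parts then shows that only the values within distance $O(1)$ of $Z$ matter. These contribute $O(d)$ stationary sets.

When $n\ge2$ there are no inverse branches. Their role will be played by the cohomology class of a holomorphic form on the fibre $\{f=w\}$. This class is a holomorphic function of $w$, and a Schwarz lemma allows us to apply Cauchy's estimates to it. For this we need compact fibres, and a measure which is the squared modulus of a holomorphic form. The measure $\phi\,dz$ is not of this kind, and much of the work lies in approximating it by superpositions of measures which are.

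\section{Sharpness of Theorems \ref{main} and \ref{H-linear}}\label{sharpness}

\subsection*{Proof of Corollary \ref{equivalence}}
Part (a) is Theorem \ref{main} applied to $\lambda f$. Part (b) is the classical averaging argument, as in \cite{W,BGZZ}. Since $\int_\C\e(\mu w)e^{-\pi|\mu|^2}d\mu=e^{-2\pi|w|^2}$, we have
$$
e^{-2\pi}\int_{|f-a|\le\epsilon}\phi \ \le \ \int_\C|I_\phi(\mu f/\epsilon)|\,e^{-\pi|\mu|^2}d\mu \ \le \ A\epsilon^\gamma\int_\C|\mu|^{-\gamma}e^{-\pi|\mu|^2}d\mu .
$$
The last integral is finite because $\gamma<2$. \qed

\subsection*{Proof of Proposition \ref{sharp}}
We begin with two facts about $x^k$, $k\ge2$. This map pushes Lebesgue measure on $\C$ forward to the Riesz kernel $k^{-1}|w|^{2/k-2}dw$. If $k>n$, the $n$-fold convolution of this kernel is a multiple of $|w|^{2n/k-2}$. Hence
\begin{equation}\label{diagonal}
\sup_{a\in\C}\ \bigl|\{x\in\C^n:|x_1^k+\cdots+x_n^k-a|\le\epsilon\}\bigr| \ \lesssim_k \ \epsilon^{2n/k} \qquad (k>n).
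\end{equation}
Next, for a Schwartz function $h$ and $\lambda\to+\infty$,
\begin{equation}\label{delta}
\lambda^{2/k}\int_\C\e(\lambda x^k)h(x)\,dx \ = \ \int_\C\e(x^k)h(\lambda^{-1/k}x)\,dx \ \longrightarrow \ \gamma_k\,h(0)
\end{equation}
for a constant $\gamma_k$. Indeed, after a smooth dyadic decomposition of the second integral, integration by parts bounds the piece $|x|\sim2^j$ by $O(2^{-j})$, uniformly in $\lambda\ge1$. Taking $h=e^{-|x|^{2k}}$ shows that $\gamma_k$ is a value of the Fourier transform of the Riesz kernel. Thus $\gamma_k>0$.

Given $m\ge1$ and $R>0$, let $\Gamma=\{\xi\in\C:\xi^m=R^m\}$ and
$$
p(z) \ = \ \frac{k}{(mR^{m-1})^{k-1}}\int_0^z(t^m-R^m)^{k-1}\,dt .
$$
This polynomial has degree $m(k-1)+1$, and its critical set is $\Gamma$. The critical values $p(\xi)=(\xi/R)\,p(R)$ are distinct, because $p(R)\ne0$. If $|t|=1$, then near each $\xi\in\Gamma$ there is a holomorphic coordinate $x$ with $tp=tp(\xi)+x^k$ and $|x'(\xi)|=1$. By \eqref{delta} and nonstationary phase,
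\begin{equation}\label{comb}
\lambda^{2/k}\,\e(\lambda tp) \ \longrightarrow \ \gamma_k\sum_{\xi\in\Gamma}\delta_\xi \qquad\text{as distributions,}
\end{equation}
along any sequence $\lambda\to+\infty$ on which $\e(\lambda tp(\xi))\to1$ for all $\xi\in\Gamma$. By Dirichlet's theorem on simultaneous approximation, one sequence serves for any finite set of values of $t$.

For the first example take $k=n+1$ and $m=\lfloor(d-1)/n\rfloor$. After translating $\phi$ and multiplying it by a constant, we have $\phi(0)=1$. Fix $R=R(\phi)$ so that ${\rm Re}\,\phi\ge1/2$ on the polydisc of radius $R$. Let $F(z)=\sum_jt_jp(z_j)$, where the unimodular numbers $t_j$ are chosen generically, so that $F$ is injective on its critical set $\Gamma^n$. Taking tensor products in \eqref{comb}, we find a sequence of $\lambda$ along which
$$
\lim\ \lambda^{2n/k}\,|I_\phi(\lambda F)| \ = \ \gamma_k^n\,\Bigl|\sum_{\xi\in\Gamma^n}\phi(\xi)\Bigr| \ \gtrsim \ d^n .
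$$
Surround the points $\xi\in\Gamma^n$ by small open sets on which $F=F(\xi)+\sum_jx_j^k$ and $dz\le2\,dx$, and whose images under $F$ are at positive distances from one another. For large $\lambda$, the set $\{|F-a|\le1/\lambda\}$ meets at most one of them, and \eqref{diagonal} applies there. On the rest of $\supp\phi$ the map $F$ is a submersion, so this part contributes $O_{F,\phi}(\lambda^{-2})=o(\lambda^{-2n/k})$, uniformly in $a$. Hence $\limsup\lambda^{2n/k}S_{\lambda F,\phi}\lesssim1$. We take $f=\lambda F$ with $\lambda$ far out in the sequence.

For the second example take $k=2$, $m=d-1$ and $g=\lambda p(z_1)$. The function $\Phi(z_1)=\int\phi(z_1,z')\,dz'$ is not identically zero, so we may assume that $\Phi(0)=1$. Fix $R$ so that ${\rm Re}\,\Phi\ge1/2$ for $|z_1|\le R$. By \eqref{comb}, $\lim\lambda|I_\phi(g)|\gtrsim d$ along a sequence. On the other hand $|p''/2|=1$ at every zero of $p'$. So for large $\lambda$ we have
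$$
H_g \ \ge \ \max\bigl(\lambda|p'|,\ |\lambda p''/2|^{1/2}\bigr) \ \ge \ (\lambda/2)^{1/2}
$$
on $\supp\phi$. This proves the second inequality. \qed

\section{Preliminaries for the proofs of the upper bounds}\label{prelims}

With $\kappa=\pi(1+i)$ we have $\e(w)=\exp(\kappa w-\bar\kappa\bar w)$. Consequently, for holomorphic $f$,
\begin{equation}\label{derivatives}
\partial_w\,\e(\lambda w)=\kappa\lambda\,\e(\lambda w) \qquad\text{and}\qquad \Delta\,\e(f)=-8\pi^2|\nabla f|^2\,\e(f).
\end{equation}

We use the standard Whitney partition of unity; see \cite[Section 1.4]{Ho}.

\begin{lemma}\label{whitney}
Let $\Omega\subsetneq\C^n$ be open. There are points $z_i\in\Omega$ and smooth functions $\chi_i\ge0$, with $\sum_i\chi_i=1$ on $\Omega$, which have the following properties. If $\delta_i=\dist(z_i,\partial\Omega)/10$, then $\chi_i$ is supported in $\B_{\delta_i}(z_i)$, we have $\|D^j\chi_i\|_\infty\lesssim_j\delta_i^{-j}$, and no point lies in more than $C_n$ of the balls $\B_{4\delta_i}(z_i)$.
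\end{lemma}

Apply this to the interior $\Omega$ of $\supp\phi$, and set
$$
\phi_i(z)=(\chi_i\phi)(z_i+\delta_iz), \qquad f_i(z)=f(z_i+\delta_iz).
$$
Each $\phi_i$ is supported in $\B$. All derivatives of $\phi$ vanish outside $\Omega$, so Taylor's theorem gives $|D^j\phi|\lesssim_\ell\delta_i^{\ell-j}\|D^\ell\phi\|_\infty$ on $\supp\chi_i$ for $j\le\ell$. Therefore
\begin{equation}\label{localise}
I_\phi(f)=\sum_i\delta_i^{2n}I_{\phi_i}(f_i), \quad\ \|\phi_i\|_{C^\ell}\lesssim_\ell\delta_i^\ell\,\|D^\ell\phi\|_\infty, \quad\ \sum_i\delta_i^{2n}\lesssim|\supp\phi| .
\end{equation}

\section{A structural statement}\label{structure}

The following proposition is the heart of the paper. It locates $O(d^n)$ values of $f$ away from which the integral has rapid decay.

\begin{proposition}\label{structural}
Let $f$ be as in Theorem \ref{main}. There is a nonempty set $Z\subset\C$, with $\#Z\lesssim d^n$, such that
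\begin{equation}\label{Z-bound}
|I_\phi(\lambda f)| \ \lesssim_N \ \|\phi\|_{C^\ell}\int_{\B_2}\bigl(1+|\lambda|\dist(f(z),Z)\bigr)^{-N}dz
\end{equation}
for all integers $N\ge1$, all $\lambda\in\C$ and all smooth $\phi$ supported in $\B$. Here $\ell$ depends only on $n$ and $N$.
\end{proposition}

It rests on a Cauchy estimate for fibre integrals.

\begin{lemma}\label{cauchy}
Let $D\subset\C$ be an open disc of radius $r$. Let ${\mathcal X}$ be a closed complex submanifold of ${\mathbb P}^s\times D$ of pure dimension $m+1\ge2$, and suppose that the projection $\pi:{\mathcal X}\to D$ is a submersion. Let $\alpha$ be a holomorphic $(m+1)$-form on ${\mathcal X}$, and write $\pi_*|\alpha|^2=\rho(w)\,dw$. Then, on the concentric disc of radius $r/2$,
$$
|\partial_w^j\rho| \ \le \ C_j\,(m/r)^{j+2}\int_{\mathcal X}|\alpha|^2 ,
$$
where $C_j$ depends only on $j$.
\end{lemma}

We shall use both the polynomial growth in $m$ and the fact that the bound does not depend on the topology of the fibres. Proposition \ref{structural} is proved in Section \ref{proof-structure}, and Lemma \ref{cauchy} in Section \ref{proof-cauchy}.

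\section{Proof of Theorem \ref{main}}\label{proof-main}

Cover $\C$ by the unit discs centred at the Gaussian integers. This shows that, for every $b\in\C$,
$$
\int_{\B_2}(1+|f-b|)^{-3}\,dz \ \lesssim \ \sup_{a\in\C}\ |\{z\in\B_2:|f(z)-a|\le1\}| .
$$
Also $(1+\dist(f,Z))^{-3}\le\sum_{b\in Z}(1+|f-b|)^{-3}$. Apply these inequalities and Proposition \ref{structural}, with $N=3$ and $\lambda=1$, to each pair $f_i,\phi_i$ in \eqref{localise}. We may take $\ell\ge2n$. Since $\B_{2\delta_i}(z_i)\subset\supp\phi$, we obtain
$$
\delta_i^{2n}\,|I_{\phi_i}(f_i)| \ \lesssim \ d^n\,\delta_i^\ell\,\|D^\ell\phi\|_\infty\,S_{f,\phi}.
$$
Summing over $i$ gives
\begin{equation}\label{main-explicit}
|I_\phi(f)| \ \lesssim \ |\supp\phi|^{\ell/2n}\,\|D^\ell\phi\|_\infty\ d^n\,S_{f,\phi},
\end{equation}
with $\ell=\ell(n)$. This proves the theorem. \qed

\section{Proof of Proposition \ref{structural}}\label{proof-structure}

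\subsection*{Step 1: a compact model}
The objects constructed in this step depend only on $n$.

The moduli space of principally polarised abelian varieties of dimension $n+1$ with level $3$ structure is smooth and quasi-projective, and it carries a projective universal family. It is open in a projective variety, the Satake compactification, whose boundary has codimension $n+1$; see \cite[Chapters IV and V]{FC}. A general $n$-dimensional linear section therefore misses the boundary, and it is smooth by Bertini's theorem. Let $Y$ be a component of such a section, and let $p:{\mathcal A}\to Y$ be the universal family.

Let $\Lambda$ be the line bundle on $Y$ whose fibre at $y$ is the space of holomorphic $(n+1)$-forms $\sigma$ on $p^{-1}(y)$, with squared norm $\int|\sigma|^2$. In terms of the period matrix $\tau$, the standard local frame has squared norm proportional to $\det{\rm Im}\,\tau$. The function $-\log\det{\rm Im}\,\tau$ is strictly plurisubharmonic on the Siegel half-space. Hence $\Lambda$ has positive curvature.

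For $K\ge1$ let $p_K:{\mathcal A}^K\to Y$ be the $K$-fold fibre product. It is a submersion of projective manifolds, with fibres of dimension $(n+1)K$. A holomorphic $n$-form $\alpha$ with values in $\Lambda^K$ on an open set $U\subset Y$ defines a holomorphic form $\tilde\alpha$ of top degree on $p_K^{-1}(U)$. By Fubini's theorem,
\begin{equation}\label{lift}
(p_K)_*|\tilde\alpha|^2 \ = \ |\alpha|^2 .
\end{equation}

Fix a very ample line bundle $L$ on $Y$ and a point $y_0\in Y$. Choose sections $s_0,\dots,s_n$ of $L$ such that $s_0(y_0)\ne0$ and the functions $z_j=s_j/s_0$ are local coordinates centred at $y_0$. Choose a holomorphic frame $\sigma$ of $\Lambda$ near $y_0$, with squared norm $e^{-\psi}$. Multiplying $\sigma$ by the exponential of a quadratic polynomial, we may assume that the Taylor series of $\psi$ begins with a positive definite hermitian form. Multiplying $s_1,\dots,s_n$ by a large constant, we may then assume that the chart contains $\B_3$ and that the real Hessian of $\psi$ is positive definite there. From now on we regard $\B_3$ as a subset of $Y$.

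For $z,\zeta\in\B_3$ put
$$
E(z,\zeta) \ = \ \psi(z)-\psi(\zeta)-d\psi_\zeta(z-\zeta) \ = \ \psi(z)-2\,{\rm Re}\,h_\zeta(z),
$$
where $h_\zeta$ is a complex affine function. By convexity, $E(z,\zeta)\gtrsim|z-\zeta|^2$.

\subsection*{Step 2: the set $Z$}
A polynomial in $z$ of degree at most $d$, multiplied by $s_0^d$, is a section of $L^d$. Hence $f=P/Q$ for two sections $P,Q$ of $L^d$. Until Step 5 we work with a {\it general} pair of sections $P,Q$, and we write $F=P/Q$. By Bertini's theorem the divisor of $Q$ is smooth and reduced, and $\{P=Q=0\}$ has codimension two. The latter set is empty when $n=1$.

Let ${\mathcal J}$ be the bundle of $1$-jets of sections of $L^d$. It has rank $n+1$. Because $L^d$ is very ample, it is generated by the jets $j^1P$ of global sections. Therefore, for general $P$ and $Q$, the set where $j^1P$ and $j^1Q$ are linearly dependent is finite, with at most $\int_Yc_n({\mathcal J})$ points; see \cite[Chapters 5 and 7]{EH}. The exact sequence $0\to\Omega^1_Y\otimes L^d\to{\mathcal J}\to L^d\to0$ gives
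$$
\int_Yc_n({\mathcal J}) \ = \ \sum_{j=0}^n(j+1)\,d^j\int_Yc_{n-j}(\Omega_Y^1)\,c_1(L)^j \ \lesssim \ d^n .
$$
Let $Z$ consist of $0$ and of those $w\in\C$ for which $j^1(P-wQ)$ vanishes somewhere on $Y$. Since $j^1Q$ has no zeros, each point of linear dependence produces only one such $w$. Thus $\#Z\lesssim d^n$.

\subsection*{Step 3: decomposing the cut-off}

\begin{lemma}\label{superposition}
For each $N$ there is $\ell=\ell(n,N)$ with the following property. If $\phi$ is smooth and supported in $\B$, and $K\ge1$, then there is a smooth $\phi_K$ supported in $\B$ such that $\|\phi_K\|_\infty\lesssim_N\|\phi\|_{C^\ell}$ and
$$
\sup_{z\in\B_2}\ \Bigl|\phi(z)-K^n\int e^{-KE(z,\zeta)}\phi_K(\zeta)\,d\zeta\Bigr| \ \lesssim_N \ K^{-N}\|\phi\|_{C^\ell}.
$$
\end{lemma}

\begin{proof}
The $\zeta$-gradient of $E$ is $D^2\psi(\zeta)(\zeta-z)$, and its length is comparable to $|\zeta-z|$. So $\zeta=z$ is the only critical point, and it is a nondegenerate minimum with value $0$. For $u$ supported in $\B$, Laplace's method \cite[Theorem 7.7.5]{Ho} gives
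$$
K^n\int e^{-KE(z,\zeta)}u(\zeta)\,d\zeta \ = \ \sum_{j<N}K^{-j}{\mathcal L}_ju(z)+O_N\bigl(K^{-N}\|u\|_{C^{2N+2n}}\bigr),
$$
uniformly for $z\in\B_2$. Here ${\mathcal L}_j$ is a differential operator of order at most $2j$ with smooth coefficients, and ${\mathcal L}_0$ is multiplication by a positive function. Put $u_0={\mathcal L}_0^{-1}\phi$ and $u_j=-{\mathcal L}_0^{-1}\sum_{i=1}^j{\mathcal L}_iu_{j-i}$. Then $\phi_K=\sum_{j<N}K^{-j}u_j$ has the required properties, with $\ell=4N+2n$.
\end{proof}

\subsection*{Step 4: the estimate over one disc}
Let $D\subset\C\setminus Z$ be an open disc of radius $r$. Let $\eta$ be a smooth function, supported in the concentric disc of radius $r/2$, with $\|D^j\eta\|_\infty\lesssim_jr^{-j}$ for all $j\ge0$. Put
$$
U=\{y\in Y:Q(y)\ne0,\ F(y)\in D\}, \qquad V=|U\cap\B_2|, \qquad R=|\lambda|r,
$$
and $G(w)=\eta(w)\,\e(\lambda w)$. We claim that, for some $\ell=\ell(n,N)$,
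\begin{equation}\label{one-disc}
\Bigl|\int G(F(z))\,\phi(z)\,dz\Bigr| \ \lesssim_N \ (1+R)^{-N}\,\|\phi\|_{C^\ell}\,V .
\end{equation}
This is trivial if $R\le1$, so assume that $R>1$.

First let $\alpha$ be any square integrable holomorphic $n$-form on $U$ with values in $\Lambda^K$. Consider
$$
{\mathcal X} \ = \ \bigl\{(x,w)\in{\mathcal A}^K\times D \,:\, (P-wQ)(p_K(x))=0\bigr\}.
$$
Since $D$ misses $Z$ and $p_K$ is a submersion, ${\mathcal X}$ is a manifold and ${\mathcal X}\to D$ is a submersion. Its fibres have dimension $m=n-1+(n+1)K\lesssim K$. The map $x\mapsto(x,F(p_K(x)))$ identifies $p_K^{-1}(U)$ with the complement in ${\mathcal X}$ of $p_K^{-1}(\{P=Q=0\})\times D$, which is a nowhere dense analytic set. Square integrable holomorphic functions extend across such sets, so $\tilde\alpha$ extends holomorphically to ${\mathcal X}$.

By \eqref{lift}, $F_*|\alpha|^2=\rho\,dw$, where $\rho$ is the function attached to $\tilde\alpha$ in Lemma \ref{cauchy}. Integrating by parts $J$ times with \eqref{derivatives}, and then using that lemma, we get
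\begin{equation}\label{holomorphic-forms}
\Bigl|\int_UG(F)\,|\alpha|^2\Bigr| \ = \ |\kappa\lambda|^{-J}\,\Bigl|\int_D\e(\lambda w)\,\partial_w^J(\eta\rho)\,dw\Bigr| \ \lesssim_J \ K^{J+2}R^{-J}\int_U|\alpha|^2 .
\end{equation}

Next we construct a form $\alpha$ concentrated near a given point $\zeta\in\B$. This is the familiar construction of peak sections (compare \cite{Ti}), carried out on $U$. Working on $U$ is what makes the errors proportional to $V$. Fix a smooth $\chi$, supported in $\B_2$, with $0\le\chi\le1$ and $\chi=1$ on $\B_{3/2}$. Define
$$
\beta \ = \ \chi\,e^{Kh_\zeta}\,dz_1\wedge\cdots\wedge dz_n\otimes\sigma^K, \qquad\text{so that}\qquad |\beta|^2=\chi^2e^{-KE(z,\zeta)}\,dz .
$$
Then $\int_U|\beta|^2\le V$. Give $Y$ the K\"ahler metric defined by the curvature of $\Lambda$. We have $|z-\zeta|\ge1/2$ on the support of $\bar\partial\chi$, and so $\|\bar\partial\beta\|_{L^2(U)}^2\lesssim e^{-2cK}V$ for some $c=c(n)>0$.

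The set $U$ is Stein, being the preimage of a disc under a holomorphic function on the affine variety $\{Q\ne0\}$. We use the H\"ormander--Demailly theorem \cite[Theorem VIII.6.1]{De} in the following form. On a Stein manifold of dimension $n$, let a hermitian line bundle have curvature equal to $K$ times a K\"ahler form, not necessarily complete. Then every square integrable $\bar\partial$-closed $(n,1)$-form $u$ with values in the bundle equals $\bar\partial v$ for some $v$ with $\int|v|^2\le C_nK^{-1}\|u\|_{L^2}^2$.

We thus obtain a form $v$ on $U$ with $\bar\partial v=\bar\partial\beta$ and $\int_U|v|^2\lesssim e^{-2cK}V$. The form $\alpha=\beta-v$ is holomorphic, and $\int_U|\alpha|^2\lesssim V$. By the Cauchy--Schwarz inequality, $|\alpha|^2-|\beta|^2$ has total variation $O(e^{-cK}V)$ on $U$. Hence \eqref{holomorphic-forms} gives
\begin{equation}\label{gaussian}
\Bigl|\int G(F(z))\,\chi(z)^2e^{-KE(z,\zeta)}\,dz\Bigr| \ \lesssim_J \ \bigl(K^{J+2}R^{-J}+e^{-cK}\bigr)\,V
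\end{equation}
for every $\zeta\in\B$.

Now apply Lemma \ref{superposition} with $2N$ in place of $N$. Since $\phi=\chi^2\phi$, integrating \eqref{gaussian} against $K^n|\phi_K(\zeta)|\,d\zeta$ yields
$$
\Bigl|\int G(F)\,\phi\,dz\Bigr| \ \lesssim_{N,J} \ \bigl(K^{n+J+2}R^{-J}+K^ne^{-cK}+K^{-2N}\bigr)\,\|\phi\|_{C^\ell}\,V .
$$
Take $K=\lceil R^{1/2}\rceil$ and $J=2N+n+2$. Each of the three terms is then $O_N(R^{-N})$, and \eqref{one-disc} follows.

\subsection*{Step 5: conclusion}
Apply Lemma \ref{whitney} to the open set $\C\setminus Z$. We obtain a partition of unity $\{\eta_i\}$ and open discs $D_i$, of radii $r_i=2\delta_i$, to which Step 4 applies. These discs have bounded overlap, and $\dist(w,Z)\sim r_i$ for $w\in D_i$. The set $F^{-1}(Z)$ has measure zero. So \eqref{one-disc} gives
\begin{align*}
|I_\phi(\lambda F)| \ &\lesssim_N \ \|\phi\|_{C^\ell}\sum_i(1+|\lambda|r_i)^{-N}\,\bigl|\{z\in\B_2:F(z)\in D_i\}\bigr|\\
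&\lesssim_N \ \|\phi\|_{C^\ell}\int_{\B_2}\bigl(1+|\lambda|\dist(F,Z)\bigr)^{-N}dz .
\end{align*}
This is \eqref{Z-bound} for a general pair of sections.

Finally, approximate the pair representing $f$ by general pairs. This gives functions $F_\nu$ converging to $f$ almost everywhere on $\B_2$, and sets $Z_\nu$ which contain $0$ and have at most $C_nd^n$ elements. List each $Z_\nu$, with repetitions, as a tuple of fixed length. Pass to a subsequence along which the tuples converge in the Riemann sphere, and let $Z$ be the set of finite limits. Then $\dist(F_\nu,Z_\nu)\to\dist(f,Z)$ almost everywhere on $\B_2$. Dominated convergence on both sides gives \eqref{Z-bound} for $f$. \qed

\section{Proof of Lemma \ref{cauchy}}\label{proof-cauchy}

By scaling we may assume that $D$ is the unit disc. Write ${\mathcal X}_w=\pi^{-1}(w)$. The family is smoothly trivial, so the primitive parts of the spaces $H^m({\mathcal X}_w,\C)$ are identified with a single vector space $W$. The hermitian form
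$$
B(u,v) \ = \ 2^{-m}\,i^{m^2}\int_{{\mathcal X}_w}u\wedge\bar v
$$
on $W$ is independent of $w$. We use the following classical results of Hodge and Griffiths; see \cite[Chapters 6 and 10]{Vo}.

\begin{enumerate}
\item There is a $B$-orthogonal decomposition $W=W_0(w)\oplus\cdots\oplus W_m(w)$, smooth in $w$, where $W_q(w)$ consists of the classes of type $(m-q,q)$. We have $\overline{W_q}=W_{m-q}$, and $(-1)^qB$ is positive definite on $W_q$.
\item Each $W_0\oplus\cdots\oplus W_q$ is a holomorphic subbundle of $D\times W$, and $\partial_w$ maps its sections to sections of $W_0\oplus\cdots\oplus W_{q+1}$.
\item The class $\omega(w)\in W_0(w)$ of the holomorphic $m$-form $\alpha/d\pi$ on ${\mathcal X}_w$ is a holomorphic function of $w$ with values in $W$.
\end{enumerate}

The Hodge norm is defined by $\|v\|_w^2=\sum_q(-1)^qB(v_q,v_q)$, where $v_q$ is the component of $v$ in $W_q(w)$. Thus
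\begin{equation}\label{rho}
|B(u,v)|\le\|u\|_w\|v\|_w \qquad\text{and}\qquad \rho(w)=B(\omega(w),\omega(w))=\|\omega(w)\|_w^2 .
\end{equation}
By the second fact and its complex conjugate we can write, on sections of $D\times W$,
$$
\partial_w=\nabla'+\theta, \qquad \partial_{\bar w}=\nabla''+\theta^* .
$$
Here $\nabla'$ and $\nabla''$ preserve each $W_q$, while $\theta:W_q\to W_{q+1}$ and $\theta^*:W_q\to W_{q-1}$ are bundle maps. Because $B$ is constant, $(\nabla',\nabla'')$ is a metric connection for the Hodge norm, and $\theta^*$ is the adjoint of $\theta$. Sorting the identity $[\partial_w,\partial_{\bar w}]=0$ by degree gives
$$
[\nabla'',\theta]=0 \qquad\text{and}\qquad [\nabla',\nabla'']+[\theta,\theta^*]=0 .
$$
So if $\nabla''s=0$, then $\partial_w\partial_{\bar w}\|s\|^2=\|\nabla's\|^2+\|\theta^*s\|^2-\|\theta s\|^2$. It follows that, where $s\neq0$,
\begin{equation}\label{curvature}
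\partial_w\partial_{\bar w}\log\|s\|^2 \ \ge \ \frac{\|\theta^*s\|^2-\|\theta s\|^2}{\|s\|^2},
\end{equation}
with equality at any point where $\nabla's=0$.

The next lemma is a form of the distance-decreasing property of period maps \cite{GS}, and it is proved by Ahlfors' method \cite{Ah}. The versions in \cite{Si,SS,BB} have constants involving $\dim W$. We avoid this dependence by working with the operator norms of all the powers of $\theta$ at once.

\begin{lemma}\label{schwarz}
The operator norm of $\theta$ for the Hodge norm satisfies $\|\theta\|_w\le m/(1-|w|^2)$.
\end{lemma}

\begin{proof}
By dilating slightly and passing to a limit, we may assume that the family extends beyond the closed unit disc. Put $\sigma_k(w)=\|\theta^k\|_w$, so that $\sigma_0=1$ and $\sigma_{m+1}=0$. Let $a_k=k+(k+1)+\cdots+m$ for $1\le k\le m$, and let $a_{m+1}=0$. Let $b_0=1$ and $b_k=a_1\cdots a_k$. Define
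$$
T(w) \ = \ \max_{1\le k\le m}\ \bigl(\sigma_k(w)^2/b_k\bigr)^{1/k}.
$$
Then $\sigma_j^2\le b_jT^j$ for $0\le j\le m+1$. Since $b_1\le m^2$, it suffices to show that $(1-|w|^2)^2T\le1$.

We may suppose that this function has a positive maximum, at an interior point $w_0$. Let $k$ attain the maximum in the definition of $T(w_0)$. At $w_0$ choose unit vectors $u,v$ with $\theta^ku=\sigma_kv$ and $(\theta^*)^kv=\sigma_ku$. Then
$$
\|\theta u\|,\ \|\theta^*v\| \ \ge \ \sigma_k/\sigma_{k-1} \qquad\text{and}\qquad \|\theta v\|,\ \|\theta^*u\| \ \le \ \sigma_{k+1}/\sigma_k .
$$
Extend $u$ to a local section $s$ with $\nabla''s=0$ and $\nabla's(w_0)=0$. Then $\nabla''(\theta^ks)=0$ as well. The function
$$
t \ = \ \bigl(\|\theta^ks\|^2/(b_k\|s\|^2)\bigr)^{1/k}
$$
is smooth and positive near $w_0$, and $t\le T$ with equality at $w_0$. Apply \eqref{curvature} to $\theta^ks$ and, with equality, to $s$. At $w_0$ this gives
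\begin{align*}
k\,\partial_w\partial_{\bar w}\log t \ &\ge \ \|\theta^*v\|^2-\|\theta v\|^2-\|\theta^*u\|^2+\|\theta u\|^2\\
&\ge \ 2\Bigl(\frac{\sigma_k^2}{\sigma_{k-1}^2}-\frac{\sigma_{k+1}^2}{\sigma_k^2}\Bigr) \ \ge \ 2(a_k-a_{k+1})\,T \ = \ 2kT .
\end{align*}
On the other hand $(1-|w|^2)^2t$ has a local maximum at $w_0$, so $\partial_w\partial_{\bar w}\log t\le2(1-|w_0|^2)^{-2}$ there. Hence $(1-|w_0|^2)^2T(w_0)\le1$.
\end{proof}

A constant vector $v\in W$ satisfies $\nabla'v=-\theta v$ and $\nabla''v=-\theta^*v$. Hence $\partial_w\|v\|_w^2=-2\langle\theta v,v\rangle_w$, and Lemma \ref{schwarz} gives $|\partial_w\log\|v\|_w^2|\le6m$ for $v\ne0$ and $|w|\le3/4$. Therefore
$$
\|v\|_w^2 \ \le \ e^3\,\|v\|_{w'}^2 \qquad\text{if}\quad |w|\le\tfrac12 \quad\text{and}\quad |w'-w|\le\tfrac1{4m}.
$$
Fix $w$ with $|w|\le1/2$. Apply Cauchy's estimates to $\omega$, regarded as a holomorphic function with values in the fixed Hilbert space $(W,\|\cdot\|_w)$. By \eqref{rho},
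$$
\|\omega^{(j)}(w)\|_w^2 \ \le \ C_j\,m^{2j+2}\int_{|w'-w|\le1/4m}\|\omega(w')\|_w^2\,dw' \ \le \ e^3C_j\,m^{2j+2}\int_D\rho .
$$
Finally $\partial_w^j\rho=B(\omega^{(j)},\omega)$, so $|\partial_w^j\rho(w)|\le\|\omega^{(j)}(w)\|_w\|\omega(w)\|_w$. This proves Lemma \ref{cauchy}, and completes the proof of Theorem \ref{main}. \qed

\section{The $H$ functional: proofs of \eqref{hol-H} and Theorem \ref{H-linear}}\label{H-section}

Let $f$ and $\phi$ be as in Theorem \ref{holomorphic}, with $\|\phi\|_{C^2}=1$. Write $H=H_{f,\phi}$ and $r=4\sqrt n/H$. If $r>1/2$, the trivial bound gives \eqref{hol-H}, so assume that $r\le1/2$. Put
$$
g=H^{-1}\nabla f \qquad\text{and}\qquad u=\log(1+|g|^2).
$$
Since $g$ is holomorphic,
\begin{equation}\label{laplacian}
\Delta u \ = \ 4\sum_{j=1}^n\frac{(1+|g|^2)|\partial_jg|^2-|\langle\partial_jg,g\rangle|^2}{(1+|g|^2)^2} \ \gtrsim \ \frac{|Dg|^2}{(1+|g|^2)^2}.
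\end{equation}
Apply Green's representation formula for $\B_2$ at a point where $u$ attains its maximum over $\B$. The Green function is bounded below on $\B\times\B_{3/2}$, and so
\begin{equation}\label{mass}
\int_{\B_{3/2}}\Delta u \ \lesssim \ \sup_{\B_2}u-\sup_{\B}u \ \le \ 2\,{\mathcal N}_f .
\end{equation}
This integral controls both the region where $g$ is small and the region where it is not.

Let $z\in\supp\phi$. The ball $\B_{r/2}(z)$ contains the polydisc of radius $2/H$ about $z$. If $|g|\le1/2$ on this ball, Cauchy's estimates for the functions $\partial_jf$ would give $|\partial^\alpha f(z)/\alpha!|\le(H/2)^{|\alpha|}$ for all $|\alpha|\ge1$. This contradicts $H_f(z)\ge H$. Hence $u\ge\log(5/4)$ somewhere in $\B_{r/2}(z)$.

Let ${\mathcal M}u(z)$ be the mean of $u$ over $\partial\B_r(z)$. The function $u$ is nonnegative and subharmonic. So the upper bound for the Poisson kernel gives ${\mathcal M}u(z)\ge2c^2$ on $\supp\phi$, for some $c=c(n)>0$. On the set
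$$
{\mathfrak S} \ = \ \{z\in\supp\phi:|g(z)|\le c\}
$$
we have $u\le c^2$, and hence ${\mathcal M}u-u\ge c^2$. Now ${\mathcal M}u-u$ is the convolution of $\Delta u$ with a nonnegative function supported in $\B_r$, whose integral is $r^2/4n$. Therefore
\begin{equation}\label{small-gradient}
|{\mathfrak S}| \ \lesssim \ \int_\B({\mathcal M}u-u) \ \lesssim \ r^2\int_{\B_{3/2}}\Delta u \ \lesssim \ {\mathcal N}_f\,H^{-2}.
\end{equation}

Fix a smooth $\chi$, supported in $\B_c$, with $0\le\chi\le1$ and $\chi=1$ near the origin. Put $b(\xi)=(1-\chi(\xi))/|\xi|^2$. By \eqref{derivatives} and integration by parts,
$$
I_\phi(f) \ = \ \int\e(f)\,\chi(g)\,\phi\,dz \ - \ \frac1{8\pi^2H^2}\int\e(f)\,\Delta\bigl[\phi\,b(g)\bigr]\,dz .
$$
The first integral is bounded by $|{\mathfrak S}|$. For the second, note that $|D^jb(\xi)|\lesssim_j(1+|\xi|)^{-2-j}$. The components of $g$ are harmonic, so $\Delta[b(g)]$ contains no second derivatives of $g$. By \eqref{laplacian},
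$$
\bigl|D[b(g)]\bigr|^2+\bigl|\Delta[b(g)]\bigr| \ \lesssim \ \Delta u .
$$
Thus $|\Delta[\phi\,b(g)]|\lesssim1+\Delta u$ on $\B$. Together with \eqref{mass} and \eqref{small-gradient}, this proves \eqref{hol-H}.

\subsection*{Proof of Theorem \ref{H-linear}}
We may assume that $f$ is not constant. A polynomial $q$ of degree less than $d$ in one variable satisfies $\max_{|t|\le2}|q|\le2^{d-1}\max_{|t|\le1}|q|$. Applying this on complex lines through the origin shows that ${\mathcal N}_{f_i}\le(d-1)\log2$ for each of the polynomials $f_i$ in \eqref{localise}. Also $H_{f_i,\phi_i}\ge\delta_iH_{f,\phi}$. By \eqref{hol-H} and \eqref{localise} with $\ell=2$,
$$
|I_\phi(f)| \ \lesssim \ \sum_i\delta_i^{2n}\cdot\delta_i^2\|D^2\phi\|_\infty\cdot d\,(\delta_iH_{f,\phi})^{-2} \ \lesssim \ d\ |\supp\phi|\ \|D^2\phi\|_\infty\,H_{f,\phi}^{-2},
$$
as required. \qed

\section{Moving from polynomials to holomorphic functions}\label{hol-section}

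\subsection*{Proof of \eqref{hol-S}}
The homogeneous part of degree $j$ in the Taylor series of $f$ is bounded by $M(|z|/2)^j$. So there is a Taylor polynomial $P$, of degree $O(\log(2+M))$, with $|f-P|\le1$ on $\B_{3/2}$. Put $\tilde\phi=\e(f-P)\,\phi$. This function has the same support as $\phi$, and Cauchy's estimates give $\|\tilde\phi\|_{C^\ell}\lesssim_\ell\|\phi\|_{C^\ell}$. Moreover $S_{P,\tilde\phi}\lesssim S_{f,\phi}$, because a disc of radius $2$ is covered by boundedly many unit discs. Since $I_\phi(f)=I_{\tilde\phi}(P)$, the bound follows from \eqref{main-explicit}. This completes the proof of Theorem \ref{holomorphic}. \qed

\subsection*{Proof of Corollary \ref{vdc}}
We may take $\lambda=1$ and, by Fubini's theorem, $n=1$. Suppose first that $\phi$ is supported in $\B$, and that $f$ is holomorphic with $|f^{(k)}|\ge\mu$ on $\B_4$. Write $|f^{(k)}(0)|=A\mu$, so that $A\ge1$. Harnack's inequality for the nonnegative harmonic function $\log(|f^{(k)}|/\mu)$ gives
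$$
A^{1/3}\mu \ \le \ |f^{(k)}| \ \le \ A^3\mu \qquad\text{on } \B_2 .
$$
The lower bound implies that $H_{f,\phi}\ge(A^{1/3}\mu/k!)^{1/k}$.

Let $M_1=\sup_\B|f'|$. Cauchy's estimates give $|f^{(j)}(0)|\le(j-1)!\,M_1$ for $j\ge1$, and in particular $A\mu\lesssim_kM_1$. By Taylor's theorem,
$$
\sup_{\B_2}|f'| \ \lesssim_k \ M_1+A^3\mu \ \lesssim_k \ A^2M_1 .
$$
So ${\mathcal N}_f\lesssim_k1+\log A$, and \eqref{hol-H} yields
$$
|I_\phi(f)| \ \lesssim_k \ \|\phi\|_{C^2}\,(1+\log A)\,A^{-2/(3k)}\,\mu^{-2/k} \ \lesssim_k \ \|\phi\|_{C^2}\,\mu^{-2/k}.
$$

In the general case we use \eqref{localise}. Since $\B_{4\delta_i}(z_i)\subset\supp\phi$, we have $|f_i^{(k)}|\ge\delta_i^k\mu$ on $\B_4$. Hence
$$
|I_\phi(f)| \ \lesssim_k \ \sum_i\delta_i^2\cdot\delta_i^2\|D^2\phi\|_\infty\cdot(\delta_i^k\mu)^{-2/k} \ \lesssim \ |\supp\phi|\ \|D^2\phi\|_\infty\ \mu^{-2/k},
$$
which is the desired bound. \qed

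\end{document}
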